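# Guarded Recursion and Guarded Traces by Factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov and Schröder's theory of guarded traced categories culminates in two theorems. One matches guarded recursion over a strong monad with unguarded recursion on its algebras. The other makes Hilbert spaces into a guarded traced category. We give short, self-contained proofs of both. For the first, we observe that a morphism is guarded exactly when it factors through an algebra, so that the correspondence is plain restriction. For the second, we insert a resolution of the identity on the feedback wire, which yields well-definedness of the trace and its axioms from one formula.

## 1 Introduction

Guardedness of a morphism is often witnessed by a *factorization*. One then defines feedback by reassembling the factors, and has to show that the outcome is independent of the witness and obeys the expected laws. How long this takes depends on which witnesses are admitted and on how they are compared.

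Two results of Goncharov and Schröder [3] have this form. The *recursion theorem*, which closes their Section 5, has the longest proof in their paper. The *Hilbert space theorem*, which closes their Section 6, is the one result they call a main theorem. We reprove both in full, as Theorems 5 and 9, taking only definitions from [3]. Their characterizations of guardedness by paths in diagrams are neither used nor reproved.

The original proof of the recursion theorem checks that two translations are mutually inverse and then carries five laws across each of them. One direction of the diagonal law alone takes seventeen equational steps and a lifting of the monad to a co-Kleisli category. We admit factorizations through *arbitrary* algebras as witnesses. One translation then becomes restriction, so its five verifications disappear. Its inverse is forced by dinaturality, and the diagonal law takes four steps, parameters included.

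The original proof of the Hilbert space theorem uses the nuclear ideal of Hilbert-Schmidt operators, a thirteen-step calculation of coefficients, and a separate argument about acyclic diagrams. We replace these by an identity for operators of rank one, summed over a basis.

**Related work** We know of no proofs of the two theorems besides those in [3]. Three ingredients below come from there: the formula that extends an operator to arbitrary parameters, the use of squaring and dinaturality to compare two factorizations, and the definition of a trace by rewiring. The sum (7) is also the endpoint of the calculation in [3]. For the lifting monad on cpos, formula (3) is used by Milius and Litak [6]. Traces of products of Hilbert-Schmidt operators are treated categorically by Abramsky, Blute and Panangaden [1]. That finite-rank approximation makes a trace independent of its factorization is classical; Stolz and Teichner [9] give a categorical account for scalar-valued traces. Viewing a factorized morphism as a circuit with a hole goes back to quantum combs [2], and Stein and Széles [8] study the resulting traces in Markov categories.

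## 2 Preliminaries

**Cartesian Categories** In a category $\mathbf C$ with finite products, we denote morphisms by terms, where a variable may stand for a tuple, possibly empty. Given a *parameter object* $Y$ and morphisms $h:Y\times X\to Z$, $g:Y\times Z\to W$, $z:Y\to Z$, put
$$g\cdot h=g\langle \mathsf{pr}_1,h\rangle,\qquad g\cdot z=g\langle\mathsf{id},z\rangle .$$
This composition is associative and commutes with substitution for the parameter. A morphism $X\to Z$ takes part in it by ignoring the parameter.

**Monads and Algebras** A strong monad $\mathbb T=(T,\mu,\eta)$ on $\mathbf C$ has natural transformations $\tau:Y\times TX\to T(Y\times X)$ and $\hat\tau:TY\times X\to T(Y\times X)$ with $\tau(\mathsf{id}\times\eta)=\eta=\hat\tau(\eta\times\mathsf{id})$. An *algebra* is an Eilenberg-Moore algebra $(A,a)$, so $a\eta=\mathsf{id}$. Each $TX$ is an algebra, and so is every finite product of algebras. The category $\mathbf C^{\mathbb T}_\star$ has algebras as objects and all $\mathbf C$-morphisms between their carriers as morphisms.

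**Hilbert Spaces** As in [3], $\mathbf{Hilb}$ consists of real Hilbert spaces of any dimension and bounded operators. It carries the Hilbert tensor product, with unit $I=\mathbb R$ and symmetry $\gamma$; associators and unitors are suppressed. We write $f^*$ for the adjoint and identify a vector $x\in X$ with an operator $I\to X$, so that $x^*=\langle x,-\rangle$.

We use the following basic facts [5, Section 2.6].

- Tensors of orthonormal basis vectors form an orthonormal basis. Hence, for an orthonormal basis $(u_i)$ of $U$ and $z\in M\otimes U$, we have the unordered norm-convergent sum
$$z=\sum\nolimits_i(\mathsf{id}_M\otimes u_iu_i^*)\,z. \tag{1}$$
- The equation $\langle t,x\otimes e\rangle=\langle kx,e\rangle$ is a bijection between vectors $t\in X\otimes E$ and Hilbert-Schmidt operators $k\in\mathsf{HS}(X,E)$. Both are just square-summable matrices.

We let $\mathsf{HS}^2(A,D)$ consist of all $k^*l$ with $l\in\mathsf{HS}(A,E)$ and $k\in\mathsf{HS}(D,E)$ for some $E$.

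## 3 Guardedness via Algebras

Fix a strong monad $\mathbb T$ on a Cartesian category $\mathbf C$. The following are the Cartesian guardedness rules of [3], written for terms.

**Definition 1 (Guardedness).** Guardedness over the ideal $\{f\eta\mid f:TX\to Z\}$ is the least relation "$t$ is *guarded in* $x$" that holds of every $f(\eta x)$ and is closed under these rules:

- **(vac)** A term in which $x$ does not occur is guarded in $x$.
- **(par)** If $s$ and $t$ are guarded in $x$, then so is $(s,t)$.
- **(cmp)** If $r(u,v)$ is guarded in $v$ and $s$ is guarded in $x$, then $r(s,t)$ is guarded in $x$, for any $t$.

Our proof of the recursion theorem rests on condition (ii) below.

**Lemma 2.** *For $f:Y\times X\to Z$, the following are equivalent:*

(i) *$f(y,x)$ is guarded in $x$;*

(ii) *$f=g\cdot h$ for some algebra $A$ and some $h:Y\times X\to A$, $g:Y\times A\to Z$;*

(iii) *$f=g(\mathsf{id}\times\eta)$ for some $g:Y\times TX\to Z$.*

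In case (ii) we say that $f$ *factors through an algebra*. In particular, every morphism into an algebra is guarded.

## 4 Guarded and Unguarded Recursion

**Definition 3 (Recursion operators).** A *recursion operator* sends morphisms $f:Y\times X\to X$ to morphisms $f_\dagger:Y\to X$, subject to

- *fixpoint:* $f_\dagger=f\cdot f_\dagger$;
- *naturality:* $f_\dagger u=(f(u\times\mathsf{id}))_\dagger$ for $u:Y'\to Y$.

It may also satisfy

- *dinaturality:* $(g\cdot h)_\dagger=g\cdot(h\cdot g)_\dagger$;
- *squaring:* $(f\cdot f)_\dagger=f_\dagger$;
- *diagonal:* $f_{\dagger\dagger}=(f\langle\mathsf{id},\mathsf{pr}_2\rangle)_\dagger$ for $f:(Y\times X)\times X\to X$.

It is *squarable* if squaring holds, and *Conway* if dinaturality and the diagonal law hold.

For an operator *on $\mathbf C^{\mathbb T}_\star$*, all objects are algebras and the morphisms are arbitrary. For a *guarded* operator on $\mathbf C$, the objects are arbitrary and $f$ is guarded in the recursion variable. Dinaturality then applies when at least one of $g,h$ is guarded, and the diagonal law when $f(y,x,x')$ is guarded in $(x,x')$. A guarded operator must also *preserve guardedness*: if $f(y,z,x)$ is guarded in $(z,x)$, then $f_\dagger(y,z)$ is guarded in $z$.

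The requirement that parameter objects be algebras can be dropped:

**Lemma 4.** *A recursion operator $(-)_\ddagger$ on $\mathbf C^{\mathbb T}_\star$ has a unique natural extension to all $f:Y\times A\to A$ with $A$ an algebra and $Y$ arbitrary. The extension satisfies each of the five laws that the original satisfies.*

We denote the extension by $(-)_\ddagger$ as well.

**Theorem 5 (Recursion theorem).** *Squarable dinatural recursion operators $(-)_\ddagger$ on $\mathbf C^{\mathbb T}_\star$ are in bijection with squarable dinatural guarded recursion operators $(-)_\dagger$ on $\mathbf C$, via*
$$f_\ddagger=a\,(\eta f(\mathsf{id}\times a))_\dagger\qquad\text{for } f:B\times A\to A\text{ in }\mathbf C^{\mathbb T}_\star, \tag{2}$$
$$(g(\mathsf{id}\times\eta))_\dagger=g\langle\mathsf{id},(\eta g)_\ddagger\rangle\qquad\text{for } g:Y\times TX\to X. \tag{3}$$
*Either operator is Conway iff the other is.*

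The proof shows that (2) simply says $f_\ddagger=f_\dagger$, and that (3) is an instance of
$$(g\cdot h)_\dagger=g\cdot(h\cdot g)_\ddagger, \tag{4}$$
which holds for every factorization through an algebra. Each law can therefore be checked on whichever factorization is at hand.

**Remark 6 (Naturality).** Following Simpson and Plotkin [7], we count naturality as part of being a recursion operator. In [3] it is not listed in the theorem, but enters through the parameter extension that the statement invokes. It cannot be omitted: without it, (2) need not be injective (Appendix A.4).

## 5 Vacuous Guardedness and Hilbert-Schmidt Operators

In the monoidal setting of [3], a *guarded structure* consists of sets $\mathsf{Hom}^\bullet(A\otimes B,C\otimes D)$ of morphisms, indexed by $A,B,C,D$. These contain $\gamma_{I,A}$ and all $p\otimes q$ with $p:A\to C$, $q:B\to D$. They are closed under composition and under tensor, with the factors regrouped componentwise.

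The least such structure is the *vacuous* one (see Appendix A.6). It consists of the morphisms
$$(h\otimes\mathsf{id}_D)(\mathsf{id}_A\otimes g),\qquad g:B\to E\otimes D,\quad h:A\otimes E\to C. \tag{5}$$
The *ideal induced* by a guarded structure consists of its members $A\to D$ with $B=C=I$. The structure *generated* by an ideal is the least one whose induced ideal contains it.

**Definition 7 (Guarded trace).** A *guarded trace* is a family of maps
$$\mathsf{tr}^U:\mathsf{Hom}^\bullet((A\otimes U)\otimes B,\,C\otimes(D\otimes U))\to\mathsf{Hom}^\bullet(A\otimes B,\,C\otimes D)$$
satisfying the guarded instances of the Joyal-Street-Verity axioms [4]. To state them, put $X=A\otimes B$ and $Y=C\otimes D$, and move $U$ to the last position by a symmetry.

- *Vanishing:* $\mathsf{tr}^I f=f$ and $\mathsf{tr}^{U\otimes V}f=\mathsf{tr}^U\mathsf{tr}^Vf$.
- *Tightening:* $\mathsf{tr}^U((q\otimes\mathsf{id})f(p\otimes\mathsf{id}))=q(\mathsf{tr}^Uf)p$.
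- *Superposing:* $\mathsf{tr}^U(p\otimes f)=p\otimes\mathsf{tr}^Uf$.
- *Yanking:* $\mathsf{tr}^U\gamma_{U,U}=\mathsf{id}_U$.
- *Sliding:* $\mathsf{tr}^U((\mathsf{id}\otimes p)f)=\mathsf{tr}^V(f(\mathsf{id}\otimes p))$ for $f:X\otimes U\to Y\otimes V$ and $p:V\to U$.

In each axiom the data are guarded so that the traces are defined. In Sliding, which [3] divides into three axioms, one of the two morphisms on the loop must guard it: either $f\in\mathsf{Hom}^\bullet((A\otimes U)\otimes B,C\otimes(D\otimes V))$, or $p$ lies in the induced ideal.

Now give $\mathbf{Hilb}$ the vacuous structure. Let $f\in\mathsf{Hom}^\bullet((A\otimes U)\otimes B,C\otimes(D\otimes V))$ have factors $g:B\to E\otimes D\otimes V$ and $h:A\otimes U\otimes E\to C$. Since $g$ produces $V$ before $h$ consumes $U$, any $p:V\to U$ can be placed between them:
$$W(p)=(h\otimes\mathsf{id}_D)\,\sigma\,(\mathsf{id}_{A\otimes E\otimes D}\otimes p)\,(\mathsf{id}_A\otimes g):X\to Y .$$
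Here $\sigma:A\otimes E\otimes D\otimes U\cong A\otimes U\otimes E\otimes D$ permutes the factors.

**Lemma 8.** *For orthonormal bases $(u_i)$ of $U$ and $(v_j)$ of $V$, and all $x\in X$, $y\in Y$,*
$$\langle W(p)x,y\rangle=\sum\nolimits_i\langle f(x\otimes u_i),\,y\otimes p^*u_i\rangle=\sum\nolimits_j\langle f(x\otimes pv_j),\,y\otimes v_j\rangle, \tag{6}$$
*and both sums converge absolutely.*

For $V=U$ we define $\mathsf{tr}^Uf=W(\mathsf{id}_U)$. Then
$$\langle(\mathsf{tr}^Uf)x,y\rangle=\sum\nolimits_i\langle f(x\otimes u_i),\,y\otimes u_i\rangle . \tag{7}$$
The left side does not involve the basis and the right side does not involve the factorization, so neither choice matters.

For $f:A\otimes B\to C\otimes D$, write $f^\circ=\gamma_{A,B}\,f^*\,\gamma_{D,C}:D\otimes C\to B\otimes A$.

**Theorem 9 (Hilbert space theorem).**

1. *The vacuous structure on $\mathbf{Hilb}$ induces the ideal $\mathsf{HS}^2$, is generated by it, and has the guarded trace (7).*
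2. *If $f\in\mathsf{Hom}^\bullet((A\otimes U)\otimes B,C\otimes(D\otimes U))$, then $f^\circ\in\mathsf{Hom}^\bullet((D\otimes U)\otimes C,B\otimes(A\otimes U))$ and $\mathsf{tr}^U(f^\circ)=(\mathsf{tr}^Uf)^\circ$.*

## 6 Conclusions and Further Work

Each of the two theorems reduces to one formula: (4) for recursion and (6) for Hilbert spaces. In the first case, the strength of the monad is needed only in Lemmas 2 and 4, and the transfer of the laws mentions only factorizations. We have not determined whether a correspondence like Theorem 5 survives without squaring, which is what makes (4) independent of the factorization.

## A Appendix: Details and Proofs

### A.1 Proof of Lemma 2

(i) ⇒ (ii): We use induction on Definition 1. A generator $f\eta$ factors through $TX$. For (vac) use the algebra $1$, and for (par) use the product of the two algebras. For (cmp), let $r(u,v)=g(u,h(u,v))$ and $s=g'(y,h'(y,x))$, where $h$ and $h'$ take values in algebras $A$ and $A'$. Then
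$$r(s,t)=g\bigl(g'(y,h'(y,x)),\,h(s,t)\bigr)$$
depends on $x$ only through the pair $(h'(y,x),h(s,t))$, which lies in the algebra $A'\times A$.

(ii) ⇒ (iii): We have $h=a\eta h=a(Th)\eta=a(Th)\tau(\mathsf{id}\times\eta)$. Hence $g\cdot h=\bigl(g\cdot(a(Th)\tau)\bigr)(\mathsf{id}\times\eta)$.

(iii) ⇒ (i): By (vac) and (cmp) with $u$ empty, $\eta x$ remains guarded in $x$ in the context $(y,x)$. So is $(y,\eta x)$, by (vac) and (par). So is $g(y,\eta x)$, by (vac) and (cmp) with $v$ empty. ∎

### A.2 Proof of Lemma 4

For $k:Y\times X\to A$ with $(A,a)$ an algebra, put $\bar k=a(Tk)\hat\tau:TY\times X\to A$. Then
$$\bar k(\eta\times\mathsf{id})=k,\qquad \overline{k(u\times\mathsf{id})}=\bar k(Tu\times\mathsf{id}).$$
By the first equation, any natural extension must send $f$ to $\bar f_\ddagger\,\eta$. For the same reason, this is the original value when $Y$ is an algebra. By the second equation, the extension so defined is natural: it sends $f(u\times\mathsf{id})$ to $\bar f_\ddagger(Tu)\eta=\bar f_\ddagger\,\eta u$.

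Given an instance of a law with parameter object $Y$, replace each given morphism $k$ by $\bar k$. This yields an instance in $\mathbf C^{\mathbb T}_\star$ with parameter object $TY$. Now substitute $\eta y$ for the parameter. The substitution commutes with the extended operator, by naturality, and turns each $\bar k$ back into $k$. So the given instance holds. ∎

### A.3 Proof of Theorem 5

By Lemma 2, every morphism into an algebra is guarded. A guarded operator $(-)_\dagger$ therefore restricts to an operator $(-)_\ddagger$ on $\mathbf C^{\mathbb T}_\star$, which inherits all its laws. We show that restriction is bijective on squarable dinatural operators.

*Injectivity.* By the uniqueness in Lemma 4, $(-)_\dagger$ agrees with $(-)_\ddagger$ on all morphisms $Y\times A\to A$ with $A$ an algebra. Dinaturality then gives (4), which determines $(-)_\dagger$ by Lemma 2. Moreover, (2) is (4) for the factorization $f=a\cdot(\eta f)$ through $TA$, and (3) is (4) for $h=\eta$.

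*Surjectivity.* Given a squarable dinatural $(-)_\ddagger$, define $(-)_\dagger$ by (4). This is well defined, because two factorizations $g\cdot h=g'\cdot h'$ through algebras give
$$\begin{aligned}
g\cdot(h\cdot g)_\ddagger
&=g\cdot\bigl((h\cdot g')\cdot(h'\cdot g)\bigr)_\ddagger &&\text{// squaring, } g\cdot h=g'\cdot h'\\
&=g\cdot h\cdot g'\cdot(h'\cdot g\cdot h\cdot g')_\ddagger &&\text{// dinaturality}\\
&=g'\cdot h'\cdot g'\cdot(h'\cdot g')_\ddagger &&\text{// } g\cdot h=g'\cdot h'\text{, squaring}\\
&=g'\cdot(h'\cdot g')_\ddagger. &&\text{// fixpoint}
\end{aligned}$$
Taking $g=\mathsf{id}$ in (4) shows that $(-)_\dagger$ restricts to $(-)_\ddagger$. For the laws, let $f=g\cdot h$ factor through an algebra $A$.

- *Fixpoint:* $f\cdot f_\dagger=g\cdot(h\cdot g)\cdot(h\cdot g)_\ddagger=f_\dagger$.
- *Naturality:* Substituting for the parameter in $g$ and $h$ gives a factorization of the substituted $f$. The right side of (4) commutes with this substitution.
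- *Preservation of guardedness:* If $f$ is guarded in $(z,x)$, choose $f(y,z,x)=g(y,h(y,z,x))$. Then $f_\dagger(y,z)=g(y,(h\cdot g)_\ddagger(y,z))$, which is guarded in $z$ by Lemma 2.
- *Squaring:* Since $f\cdot f=g\cdot(h\cdot g\cdot h)$, we get $(f\cdot f)_\dagger=g\cdot(h\cdot g\cdot h\cdot g)_\ddagger=f_\dagger$.
- *Dinaturality:* Let $f:Y\times X\to Z$, and let $k:Y\times Z\to X$ be arbitrary. The factorizations $(k\cdot g)\cdot h$ and $g\cdot(h\cdot k)$ give
$$(k\cdot f)_\dagger=k\cdot g\cdot(h\cdot k\cdot g)_\ddagger=k\cdot(f\cdot k)_\dagger .$$
Applying $f\cdot(-)$ and the fixpoint law gives the other case, $f\cdot(k\cdot f)_\dagger=(f\cdot k)_\dagger$.

*Conway operators.* It remains to carry the diagonal law from $(-)_\ddagger$ to $(-)_\dagger$. Write $\mathsf{fix}\,x.\,t$ for either operator applied to $t$ in the variable $x$. The two agree where both apply, and by naturality they commute with substitution.

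Let $f$ be guarded in $(x,x')$. By Lemma 2, $f(x,x')=g(h(x,x'))$ with $h$ taking values in an algebra $A$. Here $g$ and $h$ also depend on the parameter $y$, which we leave unwritten. With $w,w'$ ranging over $A$,
$$\begin{aligned}
\mathsf{fix}\,x.\,\mathsf{fix}\,x'.\,g(h(x,x'))
&=\mathsf{fix}\,x.\,g\bigl(\mathsf{fix}\,w'.\,h(x,gw')\bigr) &&\text{// (4)}\\
&=g\bigl(\mathsf{fix}\,w.\,\mathsf{fix}\,w'.\,h(gw,gw')\bigr) &&\text{// (4)}\\
&=g\bigl(\mathsf{fix}\,w.\,h(gw,gw)\bigr) &&\text{// diagonal for }(-)_\ddagger\\
&=\mathsf{fix}\,x.\,g(h(x,x)). &&\text{// (4)}
\end{aligned}$$
∎

### A.4 Details for Remark 6

Take finite posets and monotone maps, with the down-set monad and the strength $\tau(y,S)={\downarrow}y\times S$. The algebras are the finite lattices. On these, least fixpoints and greatest fixpoints are both squarable dinatural recursion operators, so Theorem 5 extends each to a guarded operator.

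Form a third operator that uses the first when the parameter object is a lattice and the second otherwise. It satisfies fixpoint, dinaturality, squaring and preservation of guardedness, since each of these concerns a single parameter object. It has the same image under (2) as the first operator. Yet the two differ on $\mathsf{pr}_2:Y\times 2\to 2$, where $Y$ is a two-element antichain and $2$ is a two-element chain.

### A.5 Proof of Lemma 8

For vectors $u\in U$ and $v\in V$ we have
$$W(uv^*)=(\mathsf{id}_Y\otimes v^*)\,f\,(\mathsf{id}_X\otimes u).$$
Indeed, both sides are the composite (5) with factors $(\mathsf{id}_{E\otimes D}\otimes v^*)g$ and $h(\mathsf{id}_A\otimes u\otimes\mathsf{id}_E)$. Thus
$$\langle W(uv^*)x,y\rangle=\langle f(x\otimes u),\,y\otimes v\rangle .$$

Now insert (1) just after, or just before, the factor $\mathsf{id}\otimes p$ in $W(p)x$. All the operators are bounded, so
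$$W(p)x=\sum\nolimits_i W\bigl(u_i(p^*u_i)^*\bigr)x=\sum\nolimits_j W\bigl((pv_j)v_j^*\bigr)x .$$
Pairing with $y$ gives (6). A convergent unordered sum of real numbers converges absolutely. ∎

### A.6 Proof of Theorem 9

*The vacuous structure.* For completeness, we include the routine check, as in [3], that (5) is the least guarded structure. It contains $p\otimes q$ (take $E=I$) and $\gamma_{I,A}$ (take $E=A$). A tensor of two members has factors $g_1\otimes g_2$ and $h_1\otimes h_2$, up to symmetries. A composite has factors $(\mathsf{id}\otimes g_2)g_1$ and $h_2(h_1\otimes\mathsf{id})$.

Conversely, every guarded structure contains the rebracketing $A\otimes(E\otimes D)\to(A\otimes E)\otimes D$, as the tensor of $\mathsf{id}_A\otimes\mathsf{id}_I$, $\gamma_{I,E}$ and $\mathsf{id}_I\otimes\mathsf{id}_D$. Composing with $\mathsf{id}\otimes g$ and $h\otimes\mathsf{id}$ shows that it contains (5).

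*The ideal.* For $B=C=I$, the factors in (5) are arbitrary vectors $g\in E\otimes D$ and $h^*\in A\otimes E$. They correspond to arbitrary $k\in\mathsf{HS}(D,E)$ and $l\in\mathsf{HS}(A,E)$ via $kd=(\mathsf{id}_E\otimes d^*)g$ and $\langle la,e\rangle=h(a\otimes e)$. The composite $f$ in (5) satisfies
$$\langle fa,d\rangle=h(a\otimes kd)=\langle la,kd\rangle,$$
that is, $f=k^*l$. So the induced ideal is $\mathsf{HS}^2$. Being least among all guarded structures, the vacuous one is also the one generated by $\mathsf{HS}^2$.

*The trace.* By (7), $\mathsf{tr}^Uf=W(\mathsf{id})$ is well defined. It has the form (5), with factors $h$ and $B\xrightarrow{g}E\otimes D\otimes U\cong(U\otimes E)\otimes D$.

Formula (7) does not mention how $X$ and $Y$ are split into factors, and it commutes with permutations of those factors. So we can check each axiom for all guardedness typings at once, by comparing the coefficients $\langle(-)x,y\rangle$ of its two sides.

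- *Vanishing:* Use the basis $\{1\}$ of $I$ and the basis $(u_i\otimes v_j)$ of $U\otimes V$. An absolutely convergent double sum equals the iterated sum.
- *Tightening:* Both sides give (7) at $px$ and $q^*y$.
- *Superposing:* At $x'\otimes x$ and $y'\otimes y$, both sides give (7) multiplied by $\langle px',y'\rangle$. Such vectors span dense subspaces.
- *Yanking:* $\sum_i\langle u_i\otimes x,y\otimes u_i\rangle=\sum_i\langle x,u_i\rangle\langle u_i,y\rangle=\langle x,y\rangle$.
- *Sliding:* If $f$ guards the loop, the two sides give the two sums in (6). If $p$ guards it, put $s=(y^*\otimes\mathsf{id})f(x\otimes\mathsf{id}):U\to V$. The two sides give $\sum_i\langle psu_i,u_i\rangle$ and $\sum_j\langle spv_j,v_j\rangle$. These are the two sums in (6) with $(p,s)$ in place of $(f,p)$ and $X=Y=I$.

*Adjoints.* If $f$ has the form (5), then
$$f^\circ=(g^*\gamma_{D,E}\otimes\mathsf{id}_A)(\mathsf{id}_D\otimes\gamma_{A,E}h^*)$$
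has that form too. Replacing $A,D$ by $A\otimes U,D\otimes U$ gives the typing in clause 2. Finally, by (7), the coefficients of $\mathsf{tr}^U(f^\circ)$ and of $(\mathsf{tr}^Uf)^\circ$ at $d\otimes c$ and $b\otimes a$ are both
$$\sum\nolimits_i\langle f(a\otimes u_i\otimes b),\,c\otimes d\otimes u_i\rangle .$$
Elementary tensors span dense subspaces, so the two operators are equal. ∎
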